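\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Le}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\IS}{\mathcal S}
\newcommand{\Eh}{\widehat{\mathcal E}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tight}{\mathrm{tight}}
\newcommand{\Cfin}{C^{\mathrm{fin}}}
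\DeclareMathOperator{\Typ}{Typ}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Projections in algebras of separated graphs]{Type semigroups of separated graphs\\ and projections in their algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine all projections, up to equivalence, in the full $C^*$-algebras of an arbitrary separated graph $(E,C)$. Ara, Buss and Dalla Costa identified the tame algebras $\Le^\ab_K(E,C)$ and $\OO(E,C)$ with the algebras of the tight groupoid of an inverse semigroup. We show that the Murray--von Neumann monoid of $\OO(E,C)$, and that of $\Le^\ab_K(E,C)$ for any field $K$, is the type semigroup of this groupoid. We also show that the monoid of $C^*(E,C)$ is the graph monoid $M(E,C)$. This proves conjectures of Ara--Exel and of Ara--Goodearl, with no finiteness assumption on the graph.

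Both results follow from a $C^*$-algebraic version of Bergman's coproduct theorem, which we prove for full free products of arbitrary unital $C^*$-algebras amalgamated over an AF-algebra. It also computes the monoid of the full crossed product by any partial action of a free group on a totally disconnected space. The corresponding statement for the reduced algebra $\OO_r(E,C)$ is false.
\end{abstract}

\subjclass[2020]{46L80, 46L55, 46L09, 16S88}
\keywords{Separated graph, type semigroup, nonstable $K$-theory, amalgamated free product}

\maketitle
\tableofcontents

\section{Introduction}

The monoid $\V(A)$ of equivalence classes of projections over a $C^*$-algebra $A$ records much that is lost in $K_0(A)$, such as finiteness, proper infiniteness and the failure of cancellation. It is also harder to compute, since no exact sequence determines it. For a row-finite graph $E$, Ara, Moreno and Pardo \cite{AMP} showed that $\V(C^*(E))$ can be read off from the graph, and that it agrees with the monoid of the Leavitt path algebra. These monoids are always separative and unperforated. Separated graphs were introduced by Ara and Goodearl \cite{AG11,AG12} partly in order to escape such restrictions.

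Our aim is to compute $\V(A)$ for all the full $C^*$-algebras $A$ attached to a separated graph $(E,C)$. These come in two kinds. The graph $C^*$-algebra $C^*(E,C)$ is the enveloping $C^*$-algebra of the Leavitt path algebra $\Le_\C(E,C)$. Forcing the range projections of all words in the generators to commute gives the tame algebras $\OO(E,C)$ and $\Le^\ab_K(E,C)$. Each of these algebras has a Toeplitz version, in which the summation relations are omitted.

The tame algebras were described by Ara, Buss and Dalla Costa \cite{ABD} by means of an inverse semigroup $\IS(E,C)$. The free group $\F$ on the edges acts partially on the spectrum $\Eh$ of its idempotent semilattice, the tight groupoid is $\mathcal G_\tight(E,C)=\Eh_\tight\rtimes\F$, and the main theorem of \cite{ABD} gives
\begin{equation}\label{eq:intro-ABD}
\Le_K^\ab(E,C)\cong C_K(\Eh_\tight)\rtimes\F,\qquad \OO(E,C)\cong C_0(\Eh_\tight)\rtimes\F.
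\end{equation}
Thus compact open subsets of $\Eh_\tight$ yield projections, and equidecomposable sets yield equivalent projections. We strengthen \eqref{eq:intro-ABD} by showing that there are no other projections up to equivalence and direct sums, and no other equivalences. In terms of the type semigroup, Theorem~\ref{thm:main} says that
\begin{equation}\label{eq:intro-tame}
\V(\Le_K^\ab(E,C))\cong\Typ(\mathcal G_\tight(E,C))\cong\V(\OO(E,C))
\end{equation}
for every separated graph and every field $K$. The same holds for the Toeplitz algebras and the universal groupoid, and for all the intermediate relative algebras. For the algebras that are not tame, Theorem~\ref{thm:wild} gives
\begin{equation}\label{eq:intro-wild}
\V(\Le_K(E,C))\cong M(E,C)\cong\V(C^*(E,C)),
\end{equation}
where $M(E,C)$ is the graph monoid. Again the relative versions hold.

The first isomorphism in \eqref{eq:intro-wild} is due to Ara and Goodearl \cite{AG12}. The first one in \eqref{eq:intro-tame} was proved for finite bipartite separated graphs by Ara and Exel \cite{AE}; see also the survey \cite{Ara}. Both rest on Bergman's theory of coproducts of rings \cite{Ber1,Ber2}. The second isomorphism in \eqref{eq:intro-wild} was proposed for finitely separated graphs in \cite{AG11} (see also \cite[Section~2]{AE}), and the second one in \eqref{eq:intro-tame} was conjectured for finite bipartite graphs in \cite[Section~1]{AE}. As far as we know, both conjectures have remained open. The recent monograph \cite[Section~8.4]{ABCPV} points out that the arguments of \cite{AMP} do not extend to separated graphs.

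What was missing is an analytic counterpart of Bergman's theorem, and this is our main technical result. For unital $C^*$-algebras $A_1,A_2$ with a common unital AF-subalgebra $D$, we prove in Theorem~\ref{thm:coproduct} that
\begin{equation}\label{eq:intro-coproduct}
\V(A_1*_DA_2)\cong\V(A_1)\sqcup_{\V(D)}\V(A_2),
\end{equation}
where the right-hand side is the pushout of commutative monoids. The $K$-groups of such free products are known from work of Cuntz, Germain and Thomsen, see \cite{Tho,FG}, and we use this fact. The closest unstable result known to us is that of R{\o}rdam and Villadsen \cite{RV} on the ordered $K_0$-group of certain free products of two matrix algebras.

The proof of \eqref{eq:intro-coproduct} runs as follows, for finite-dimensional $D$. A projective module over $A_1*_DA_2$ is the cokernel of a left invertible matrix. By Higman's linearization trick \cite{Hig}, we may take this matrix to be of the form $\binom{x_1}{x_2}$ with $x_i$ over $A_i$. Since the free product is full, left invertibility is certified by a self-adjoint matrix $d$ over $D$ with $x_1^*x_1>d$ and $x_2^*x_2>-d$. The spectral subspaces of $d$ then split the cokernel into a module over $A_1$ and a module over $A_2$. The certificates form a convex set, and when an eigenvalue of $d$ crosses zero, a $D$-module passes from one side to the other. This is precisely the defining relation of the pushout, and it mirrors Bergman's ``transfers''. The existence of $d$ is a form of the known description of positivity in coproducts of operator systems \cite{KL,Fri,Cha}. Similar certificates are familiar in robust control theory \cite{BGM}.

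The paper has four further sections. Section~\ref{sec:prelim} fixes notation and states the results that we quote, and Section~\ref{sec:free} proves \eqref{eq:intro-coproduct}. In Section~\ref{sec:actions} we show that the type semigroup computes the monoid of the full crossed product for every partial action of a free group on a totally disconnected space (Theorem~\ref{thm:partial}). In particular, finitely generated projective modules over $C^*(\F)$ are free. Section~\ref{sec:graphs} contains the results on separated graphs. There we also deduce that every conical commutative monoid is the monoid of a $C^*$-algebra, and we show that \eqref{eq:intro-tame} fails for the reduced algebra of a graph with five edges.

\section{Preliminaries}\label{sec:prelim}

All monoids in this paper are commutative, and $\N$ contains $0$. We write $x\le y$ in a monoid if $x+z=y$ for some $z$. The letter $K$ denotes a field with a (possibly trivial) involution.

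\subsection{Monoids of projections}
For a ring $R$, let $\V(R)$ be the monoid of equivalence classes of idempotent matrices over $R$. If $R$ is unital, this is the monoid of finitely generated projective right modules. If $R$ is a $C^*$-algebra, it is the monoid of Murray--von Neumann classes of projections. It is \emph{conical}: $x+y=0$ implies $x=y=0$. The functor $\V$ preserves directed colimits of rings and of $C^*$-algebras, whether or not the connecting maps are injective. It is unchanged by tensoring with finitely supported matrices or, for $C^*$-algebras, with the compact operators.

A complex $*$-algebra $R$ generated by partial isometries has an enveloping $C^*$-algebra $C^*(R)$. By the universal properties, taking envelopes commutes with directed colimits and with imposing generators and relations.

\subsection{Partial actions and type semigroups}
Let $\theta=(\theta_g\colon\Omega_{g^{-1}}\to\Omega_g)$ be a partial action of a group $\F$ on a totally disconnected locally compact Hausdorff space $\Omega$; the domains $\Omega_g$ are only assumed to be open. We write $C_K(\Omega)$ for the compactly supported locally constant functions $\Omega\to K$. The crossed product $C_K(\Omega)\rtimes\F=\bigoplus_gC_K(\Omega_g)\delta_g$ is spanned by the elements $1_U\delta_g$ with $U\subseteq\Omega_g$ compact open, and
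\[
(1_U\delta_g)(1_W\delta_h)=1_{\theta_g(\theta_g^{-1}(U)\cap W)}\delta_{gh},\qquad (1_U\delta_g)^*=1_{\theta_g^{-1}(U)}\delta_{g^{-1}}.
\]
For $K=\C$, its envelope is the full crossed product $C_0(\Omega)\rtimes\F$. See \cite{Exel} for background.

The \emph{type semigroup} $\Typ(\Omega,\F)$ is the monoid generated by symbols $[U]$, for compact open $U\subseteq\Omega$, with the relations
\[
[\emptyset]=0,\qquad [U\sqcup W]=[U]+[W],\qquad [\theta_g(U)]=[U]\ \text{ if }U\subseteq\Omega_{g^{-1}}.
\]
This is the type semigroup of the groupoid $\Omega\rtimes\F$. The rule $[U]\mapsto[1_U]$ defines \emph{canonical maps} from it to the monoids of both crossed products.

\subsection{Separated graphs}
A \emph{separated graph} $(E,C)$ is a directed graph $E=(E^0,E^1,s,r)$, of any cardinality, with a partition $C_v$ of $s^{-1}(v)$ into nonempty sets for each vertex $v$. Put $C=\bigsqcup_vC_v$, and let $\Cfin$ be the set of finite members of $C$. For $S\subseteq\Cfin$, let $\Le_K(E,C,S)$ be the $*$-algebra generated by mutually orthogonal projections $v\in E^0$ and elements $e\in E^1$ such that
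\begin{enumerate}
\item[(E)] $s(e)e=e=er(e)$ for $e\in E^1$;
\item[(SCK1)] $e^*f=\delta_{e,f}r(e)$ for $e,f\in X$ and $X\in C$;
\item[(SCK2)] $v=\sum_{e\in X}ee^*$ for $X\in S\cap C_v$.
\end{enumerate}
Its \emph{tame quotient} $\Le_K^\ab(E,C,S)$ is obtained by imposing $[xx^*,yy^*]=0$ for all words $x,y$ in the generators and their adjoints. For $K=\C$, the envelopes of these two algebras are denoted by $C^*(E,C,S)$ and $\OO(E,C,S)$. We omit $S$ from the notation when $S=\Cfin$. The choice $S=\emptyset$ gives the Cohn and Toeplitz algebras of \cite{ABD}.

The monoid $M(E,C,S)$ of \cite{AG12} has generators $v\in E^0$ and $q_Z$, where $Z$ runs over the nonempty finite subsets of members of $C$. Its relations are
\begin{equation}\label{eq:graph-monoid}
v=q_Z+\sum_{e\in Z}r(e),\qquad q_Z=q_{Z'}+\sum_{e\in Z'\setminus Z}r(e)
\end{equation}
for $Z\subseteq Z'\subseteq X\in C_v$, together with $q_X=0$ for $X\in S$. If $S=C$, they reduce to $v=\sum_{e\in X}r(e)$ for $X\in C_v$. By \cite[Theorem~4.3]{AG12}, the assignments $v\mapsto[v]$ and $q_Z\mapsto[v-\sum_{e\in Z}ee^*]$ define an isomorphism $M(E,C,S)\cong\V(\Le_K(E,C,S))$.

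Let $\IS(E,C)$ be the universal inverse semigroup with zero generated by orthogonal idempotents $v\in E^0$ and elements $e\in E^1$ satisfying (E) and (SCK1). Let $\Eh$ be the spectrum of its idempotent semilattice, and let $\Eh_\tight$ be the tight spectrum.

\begin{theorem}[{\cite[Corollary~6.10 and Theorem~6.20]{ABD}}]\label{thm:ABD}
The free group $\F$ on $E^1$ acts partially on $\Eh$, leaving the closed subset $\Eh_\tight$ invariant, and there are canonical isomorphisms
\[
\Le^\ab_K(E,C,\emptyset)\cong C_K(\Eh)\rtimes\F,\qquad \Le^\ab_K(E,C)\cong C_K(\Eh_\tight)\rtimes\F,
\]
compatible with the quotient maps. The same holds for the enveloping $C^*$-algebras and the full crossed products.
\end{theorem}

Under these isomorphisms, idempotents of $\IS(E,C)$ become characteristic functions of compact open sets, and an edge $e$ becomes $(ee^*)\delta_e$. Isolated vertices are excluded in \cite{ABD}. They do no harm, as each one adds a one-dimensional summand to the algebras and an isolated point to the spectra.

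\subsection{The theorems of Bergman and Thomsen}
Let $(p_j,q_j)_{j\in J}$ be pairs of idempotents in a $K$-algebra $R$. We write $R\langle p_j\sim q_j\rangle$ for the algebra obtained by freely adjoining elements $u_j,u_j^*$ with
\[
u_j=q_ju_jp_j,\qquad u_j^*=p_ju_j^*q_j,\qquad u_j^*u_j=p_j,\qquad u_ju_j^*=q_j.
\]
If $R$ is a $C^*$-algebra and the $p_j,q_j$ are projections, the same symbol denotes the universal $C^*$-algebra with these relations, where $u_j^*$ is the adjoint of $u_j$.

\begin{theorem}[{\cite[Theorem~5.2]{Ber2}}]\label{thm:Bergman}
If $p,q$ are nonzero idempotents in a unital $K$-algebra $R$, then $\V(R\langle p\sim q\rangle)$ is the quotient of $\V(R)$ by the congruence generated by $[p]=[q]$.
\end{theorem}

The next statement is part of the six-term exact sequence for an amalgamated free product, since $K_1(D)=0$.

\begin{theorem}[{\cite[Theorem~2.7]{Tho}; see also \cite{FG}}]\label{thm:Thomsen}
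Let $D$ be a finite-dimensional unital subalgebra of separable unital $C^*$-algebras $A_1$ and $A_2$. Then the natural map $K_0(A_1)\oplus K_0(A_2)\to K_0(A_1*_DA_2)$ is surjective.
\end{theorem}

\section{Projections in amalgamated free products}\label{sec:free}

In this section we prove \eqref{eq:intro-coproduct}. Until Theorem~\ref{thm:coproduct}, we fix unital $C^*$-algebras $A_1,A_2$ with a common \emph{finite-dimensional} unital $C^*$-subalgebra $D$. We put
\[
A=A_1*_DA_2,\qquad \M=\V(A_1)\sqcup_{\V(D)}\V(A_2),
\]
and we let $\Phi\colon\M\to\V(A)$ be the natural map. The notation $a\gg0$ means that $a$ is positive and invertible, and $e^\perp$ stands for $1-e$.

We begin with a standard amalgamation of representations.

\begin{lemma}\label{lem:states}
States $\varphi_1$ on $A_1$ and $\varphi_2$ on $A_2$ that agree on $D$ are induced by a single state on $A$. In particular, the maps $A_i\to A$ are injective.
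\end{lemma}

\begin{proof}
Let $\varphi_i$ be the vector state of $\xi_i$ in a unital representation $\pi_i$ of $A_i$. After adding many copies of faithful representations, we may assume that every irreducible representation of $D$ occurs in $\pi_1|_D$ and in $\pi_2|_D$ with the same infinite multiplicity $\kappa$. The rule $\pi_1(d)\xi_1\mapsto\pi_2(d)\xi_2$ defines a $D$-linear unitary between two finite-dimensional invariant subspaces. Their complements still contain each irreducible representation with multiplicity $\kappa$, so this map extends to a unitary $U$ intertwining $\pi_1|_D$ and $\pi_2|_D$. Now $\pi_1$ and $U^*\pi_2(\cdot)U$ define a representation of $A$, and we take the vector state of $\xi_1$.

Every state on $D$ extends to both factors. Hence every state on $A_i$ is induced by a state on $A$, which gives injectivity.
\end{proof}

\begin{lemma}\label{lem:separation}
Let $a_i\in M_n(A_i)$ be self-adjoint, with $a_1+a_2\gg0$ in $M_n(A)$. Then there is a self-adjoint $d\in M_n(D)$ such that $a_1-d\gg0$ and $a_2+d\gg0$.
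\end{lemma}

\begin{proof}
Since $M_n(A)=M_n(A_1)*_{M_n(D)}M_n(A_2)$, we may assume $n=1$. Consider the compact convex subset
\[
\Delta=\{(\varphi_1|_D-\varphi_2|_D,\ \varphi_1(a_1)+\varphi_2(a_2)):\varphi_i\text{ is a state on }A_i\}
\]
of the finite-dimensional space $(D_{\mathrm{sa}})^*\times\mathbb R$. By Lemma~\ref{lem:states}, it misses the closed ray $L=\{0\}\times(-\infty,0]$. So there is a functional $(\psi,t)\mapsto\psi(d_0)+\lambda t$, with $d_0\in D_{\mathrm{sa}}$, whose minimum on $\Delta$ exceeds its supremum on $L$. This forces $\lambda\ge0$, and the supremum is $0$. As $\Delta$ contains a point of the form $(0,t)$, we have $\lambda\ne0$, and we may assume $\lambda=1$. Thus
\[
\varphi_1(a_1+d_0)+\varphi_2(a_2-d_0)>0\qquad\text{for all states }\varphi_1,\varphi_2.
\]
Let $m_1$ and $m_2$ be the minima of the spectra of $a_1+d_0$ and $a_2-d_0$, so that $m_1+m_2>0$. For $d=-d_0+\frac12(m_1-m_2)$, both $a_1-d$ and $a_2+d$ are bounded below by $\frac12(m_1+m_2)$.
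\end{proof}

We shall represent projective modules as cokernels. Let $B$ be a unital $C^*$-algebra, and let $e\in M_n(B)$ and $p\in M_m(B)$ be projections. We write $x\colon e\to p$ if $x\in pM_{m\times n}(B)e$. We call $x$ \emph{split} if $x^*x+e^\perp\gg0$, that is, if $x$ is a split monomorphism $eB^n\to pB^m$. In that case $x(x^*x+e^\perp)^{-1}x^*$ is the projection onto the range of $x$, and the cokernel has class
\[
\cok(x)=[p-x(x^*x+e^\perp)^{-1}x^*]\in\V(B).
\]

\begin{lemma}\label{lem:cok}
\begin{enumerate}[\upshape(a)]
\item For fixed $p$, being split is an open condition on the pair $(x,e)$, and $\cok(x)$ is a locally constant function of this pair.
\item If $x\colon e\to p$ is split and $f\le e$ is a projection, then $xf\colon f\to p$ is split and $\cok(xf)=\cok(x)+[e-f]$.
\item Let $x=\left(\begin{smallmatrix}a&b\\c&u\end{smallmatrix}\right)\colon1_n\oplus1_\ell\to p\oplus1_\ell$, with $u$ invertible. Then $x$ is split if and only if its Schur complement $a-bu^{-1}c\colon1_n\to p$ is split, and the two cokernels are isomorphic.
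\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because close projections are equivalent. For (b), use the decomposition $xeB^n=xfB^n\oplus x(e-f)B^n$. For (c), write
\[
\begin{pmatrix}a&b\\c&u\end{pmatrix}=\begin{pmatrix}p&bu^{-1}\\0&1\end{pmatrix}\begin{pmatrix}a-bu^{-1}c&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c&u\end{pmatrix},
\]
and note that the outer factors are automorphisms of the target and of the source.
\end{proof}

\begin{definition}
A \emph{coloured projection} is a block diagonal projection $p$ over $A$ in which each block is assigned a colour $i\in\{1,2\}$ and has its entries in $A_i$. We write $\langle p\rangle\in\M$ for the sum of the classes of the blocks.

A \emph{pencil} is a split matrix $x\colon1_n\to p$ over $A$, with $p$ coloured, such that the rows of $x$ belonging to a block of colour $i$ have their entries in $A_i$. Collecting the blocks of each colour, we write $p=p_1\oplus p_2$ and $x=\binom{x_1}{x_2}$. A \emph{separator} of $x$ is a self-adjoint $d\in M_n(D)$ with
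\[
x_1^*x_1-d\gg0\qquad\text{and}\qquad x_2^*x_2+d\gg0.
\]
\end{definition}

Every element of $\M$ has the form $\langle p\rangle$, and $\Phi\langle p\rangle=[p]$. A pencil satisfies $x_1^*x_1+x_2^*x_2\gg0$, so it has a separator by Lemma~\ref{lem:separation}. Its separators form a convex set.

Let $d$ be a separator of $x$, and let $e=e_d\in M_n(D)$ be the spectral projection of $d$ for the interval $(0,\infty)$. For some $\varepsilon>0$ we have
\begin{equation}\label{eq:eps}
x_1^*x_1\ge\varepsilon+d,\qquad x_2^*x_2\ge\varepsilon-d.
\end{equation}
Hence $ex_1^*x_1e\ge\varepsilon e$ and $e^\perp x_2^*x_2e^\perp\ge\varepsilon e^\perp$. In other words, $x_1e\colon e\to p_1$ is split over $A_1$, and $x_2e^\perp\colon e^\perp\to p_2$ is split over $A_2$. We may therefore define
\[
\ind(x,d)=\cok(x_1e_d)+\cok(x_2e_d^\perp)\in\M,
\]
where the first term is computed in $\V(A_1)$ and the second in $\V(A_2)$. The next proposition is the heart of the proof.

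\begin{proposition}\label{prop:index}
The element $\ind(x):=\ind(x,d)$ does not depend on the separator $d$. It has the following properties.
\begin{enumerate}[\upshape(a)]
\item It is constant along continuous paths of pencils $1_n\to p$.
\item $\Phi(\ind(x))=\cok(x)$.
\item Let $x'\colon1_n\to p'$ be a pencil with zero cokernel, and let $q$ be a coloured projection. Then the pencil $x=\binom{0}{x'}\colon1_n\to q\oplus p'$ has $\ind(x)=\langle q\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $d,d'$ are separators of $x$ with $e_d\le e_{d'}$, and put $f=e_{d'}-e_d\in M_n(D)$. Lemma~\ref{lem:cok}(b) gives
\begin{align*}
\cok(x_1e_d)&=\cok(x_1e_{d'})+[f]&&\text{in }\V(A_1),\\
\cok(x_2e_{d'}^\perp)&=\cok(x_2e_d^\perp)+[f]&&\text{in }\V(A_2).
\end{align*}
The two classes of $f$ are identified in $\M$. Hence
\begin{equation}\label{eq:transfer}
\ind(x,d)=\ind(x,d')\qquad\text{whenever }e_d\le e_{d'}.
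\end{equation}

Now fix $n$ and $p$. The pairs consisting of a pencil and a separator form an open set, and we claim that $\ind(\cdot,\cdot)$ is locally constant on it. Given $(x,d)$, choose $\delta>0$ such that $d+\delta$ is invertible and is still a separator of $x$. If $(x',d')$ is close to $(x,d)$, then $d'+\delta$ is a separator of $x'$. Moreover, $e_{d'+\delta}$ is close to $e_{d+\delta}$, because $d+\delta$ is invertible. Since $e_{d'}\le e_{d'+\delta}$ and $e_d\le e_{d+\delta}$, we obtain from \eqref{eq:transfer} and Lemma~\ref{lem:cok}(a) that
\[
\ind(x',d')=\ind(x',d'+\delta)=\ind(x,d+\delta)=\ind(x,d).
\]
This proves the claim. By convexity, $\ind(x,d)$ is independent of $d$. It is then locally constant in $x$, which gives (a).

For (b), take $e=e_d$ and $\varepsilon$ as in \eqref{eq:eps}. For $t\in[0,1]$ put
\[
s_t=e+te^\perp,\qquad s_t'=te+e^\perp,\qquad x(t)=\binom{x_1s_t}{x_2s_t'}.
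\]
Both $s_t$ and $s_t'$ commute with $d$, so
\[
x(t)^*x(t)\ge s_t^2(\varepsilon+d)+(s_t')^2(\varepsilon-d)=(1+t^2)\varepsilon+(1-t^2)|d|\ge\varepsilon.
\]
Thus every $x(t)$ is split, and $\cok(x)=\cok(x(1))=\cok(x(0))$. But $x(0)$ is the direct sum of $x_1e$ and $x_2e^\perp$, so its cokernel has class $\Phi(\ind(x))$.

For (c), observe that $x$ and $x'$ have the same separators, so $\ind(x)=\langle q\rangle+\ind(x')$. Write $\ind(x')=\langle q'\rangle$. By (b) we have $[q']=0$ in $\V(A)$. Since the factors embed in $A$, all blocks of $q'$ vanish, and $\ind(x')=0$.
\end{proof}

Let $R$ be the dense subalgebra of $A$ generated by $A_1\cup A_2$. We need Higman's trick in the following form.

\begin{lemma}\label{lem:linear}
Every $y\in M_{m\times n}(R)$ can be written as $y=-bu^{-1}c$, where $b\in M_{m\times\ell}(\C)$, $u\in GL_\ell(A)$, $c\in M_{\ell\times n}(A)$, and each row of $(c\ \ u)$ has all its entries in $A_1$ or all its entries in $A_2$.
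\end{lemma}

\begin{proof}
For a column $\xi\in A^n$, the coordinates of $y\xi$ can be computed by a fixed finite sequence of steps
\[
\eta_j=\sum_k\alpha_{jk}\xi_k+\sum_{k<j}\beta_{jk}\eta_k\qquad(j=1,\dots,\ell),
\]
where the coefficients of each step lie in a single factor. Indeed, a term $a_t\cdots a_1\xi_k$ with $a_1,\dots,a_t\in A_1\cup A_2$ takes $t$ steps, and adding up such terms takes one more. Put $c=-\alpha$ and $u=1-\beta$. The matrix $u$ is unitriangular, and $\eta=-u^{-1}c\xi$. Let $b$ be the scalar matrix that selects the coordinates of $y\xi$ among the $\eta_j$.
\end{proof}

When using this lemma, we colour $1_\ell$ row by row, according to the rows of $(c\ \ u)$. We are ready for the main technical result.

\begin{theorem}\label{thm:coproduct}
Let $(A_i)_{i\in I}$ be a nonempty family of unital $C^*$-algebras with a common unital $C^*$-subalgebra $D$. Assume that $D$ is the closure of a directed union of finite-dimensional $C^*$-subalgebras. Then the monoid of the full amalgamated free product $*_DA_i$ is the sum of the monoids $\V(A_i)$ amalgamated over $\V(D)$.
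\end{theorem}

\begin{proof}
Both sides commute with directed colimits. We may thus assume successively that $I$ is finite, that $D$ is finite-dimensional and that the $A_i$ are separable. By induction and Lemma~\ref{lem:states}, we may also assume $I=\{1,2\}$. We have to show that $\Phi\colon\M\to\V(A)$ is bijective.

\smallskip
\noindent\emph{Surjectivity.} Let $z\in\V(A)$. By Theorem~\ref{thm:Thomsen}, there are a coloured projection $p$ and an integer $n\ge1$ with $z+n[1]=[p]$ in $K_0(A)$. After adding a large identity matrix to both sides, this equality holds in $\V(A)$. So there is an isometry $y_0\colon1_n\to p$ with $\cok(y_0)=z$. Choose a matrix $y=py$ over $R$ so close to $y_0$ that it is split and $\cok(y)=z$. Write $y=-bu^{-1}c$ as in Lemma~\ref{lem:linear}. The matrix
\[
x=\begin{pmatrix}0&pb\\c&u\end{pmatrix}\colon1_n\oplus1_\ell\to p\oplus1_\ell
\]
has Schur complement $y$. Since $b$ is scalar, its rows respect the colours. By Lemma~\ref{lem:cok}(c), it is a pencil with $\cok(x)=z$. Hence $z=\Phi(\ind(x))$.

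\smallskip
\noindent\emph{Injectivity.} Let $p\in M_n(A)$ and $q\in M_m(A)$ be coloured projections that are equivalent over $A$. Approximating the partial isometry between them, we find a matrix $y=qyp$ over $R$ which defines an isomorphism $pA^n\to qA^m$. Write $y=-bu^{-1}c$ as in Lemma~\ref{lem:linear}, and colour $p^\perp$ in the same way as $p$. For $t\in[0,1]$ put
\[
x(t)=\begin{pmatrix}0&tqb\\(1-t)p&0\\p^\perp&0\\c&u\end{pmatrix}\colon1_n\oplus1_\ell\to q\oplus p\oplus p^\perp\oplus1_\ell.
\]
The rows respect the colours, and the Schur complement of $u$ is
\[
y(t)=\begin{pmatrix}ty\\(1-t)p\\p^\perp\end{pmatrix},\qquad\text{with}\quad y(t)^*y(t)=t^2y^*y+(1-t)^2p+p^\perp\gg0.
\]
So $x(t)$ is a continuous path of pencils.

At $t=0$, the rows belonging to $q$ vanish. The remaining rows form a pencil whose Schur complement is the isomorphism $\binom{p}{p^\perp}\colon A^n\to pA^n\oplus p^\perp A^n$. By Proposition~\ref{prop:index}(c), $\ind(x(0))=\langle q\rangle$.

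At $t=1$, the rows belonging to $p$ vanish. The remaining rows form a pencil whose Schur complement is the isomorphism $\binom{y}{p^\perp}\colon A^n\to qA^m\oplus p^\perp A^n$. Hence $\ind(x(1))=\langle p\rangle$. Proposition~\ref{prop:index}(a) now gives $\langle p\rangle=\langle q\rangle$.
\end{proof}

\section{Partial actions of free groups}\label{sec:actions}

We now pass from free products to crossed products. The first step is to adjoin partial isometries, using a $2\times2$ matrix device that goes back to Bergman \cite{Ber2}; see \cite{Ued} for its use with $C^*$-algebras.

\begin{proposition}\label{prop:adjoin}
Let $(p_j,q_j)_{j\in J}$ be pairs of nonzero projections in a $C^*$-algebra $B$, or of nonzero idempotents in a $K$-algebra $B$. Then $\V(B\langle p_j\sim q_j\rangle)$ is the quotient of $\V(B)$ by the congruence generated by the relations $[p_j]=[q_j]$.
\end{proposition}

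\begin{proof}
Identifying two nonzero elements of a conical monoid does not make any nonzero element vanish. So induction and passage to directed colimits reduce the statement to a single pair $(p,q)$.

Let $B^+$ be obtained by adjoining a new unit, so that $B^+\langle p\sim q\rangle=B\langle p\sim q\rangle^+$. The monoid $\V(B)$ is the preimage of $0$ under the rank map $\V(B^+)\to\N$, and similarly for $B\langle p\sim q\rangle$. A move $z+[p]\leftrightarrow z+[q]$ between elements of rank zero has $z\in\V(B)$. Hence it suffices to treat $B^+$. In the algebraic case, Theorem~\ref{thm:Bergman} now applies.

In the $C^*$-algebraic case, put $A_1=M_2(B^+)$, $p'=p\oplus0$ and $q'=0\oplus q$. Let $D\cong\C^3$ be spanned by $p'$, $q'$ and $1-p'-q'$, and embed it as the diagonal of $A_2=M_2(\C)\oplus\C$. Then $A_1*_DA_2$ is obtained from $A_1$ by adjoining a universal partial isometry from $p'$ to $q'$. Such an element has the form $\left(\begin{smallmatrix}0&0\\u&0\end{smallmatrix}\right)$ with $u^*u=p$ and $uu^*=q$. Therefore
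\[
A_1*_DA_2\cong M_2(B^+\langle p\sim q\rangle).
\]
Since $\V(A_2)$ is the quotient of $\V(D)$ by $[p']=[q']$, the result follows from Theorem~\ref{thm:coproduct}.
\end{proof}

A $K$-algebra $N$ is \emph{locally matricial} if it is the union of a directed family of subalgebras $D$, each spanned by a finite system of matrix units $(e^k_{ij})$. For a complex $*$-algebra we also require $(e^k_{ij})^*=e^k_{ji}$. Given an action $\beta$ of a group $\F$ on $N$, we let $\V(N)_\F$ be the quotient of $\V(N)$ by the relations $z=\beta_g(z)$.

\begin{proposition}\label{prop:global}
Let a free group $\F$ act on a locally matricial $K$-algebra $N$. Then the natural map $\V(N)_\F\to\V(N\rtimes\F)$ is an isomorphism. For an action by $*$-automorphisms on a complex locally matricial $*$-algebra, so is the natural map $\V(N)_\F\to\V(C^*(N\rtimes\F))$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a basis of $\F$. For $D$ in the directed family, let $H_D$ be obtained from $N$ by adjoining elements $u_a=u_{a,D}$ and $u_a^*$, for $a\in\Lambda$, such that
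\begin{gather*}
u_a=\beta_a(1_D)u_a1_D,\qquad u_a^*=1_Du_a^*\beta_a(1_D),\\
u_a^*u_a=1_D,\qquad u_adu_a^*=\beta_a(d)\quad(d\in D).
\end{gather*}
The mutually inverse substitutions $w_{a,k}=u_ae^k_{11}$ and $u_a=\sum_{k,i}\beta_a(e^k_{i1})w_{a,k}e^k_{1i}$, with the analogous formulas for the starred elements, identify $H_D$ with $N\langle e_{11}^k\sim\beta_a(e^k_{11})\rangle$. By Proposition~\ref{prop:adjoin}, $\V(H_D)$ is the quotient of $\V(N)$ by the relations $z=\beta_a(z)$, for $a\in\Lambda$ and $z$ in the image of $\V(D)$.

For $D\subseteq D'$ there is a homomorphism $H_D\to H_{D'}$, fixing $N$, with $u_{a,D}\mapsto u_{a,D'}1_D$ and $u_{a,D}^*\mapsto1_Du_{a,D'}^*$. The colimit $H$ satisfies $\V(H)=\V(N)_\F$. We claim that the surjective homomorphism
\[
\phi\colon H\to N\rtimes\F,\qquad \phi|_N=\mathrm{id},\quad \phi(u_{a,D})=\beta_a(1_D)\delta_a,\quad \phi(u_{a,D}^*)=1_D\delta_{a^{-1}},
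\]
is injective. The elements $1_D$ are local units for $H$. For $h\in H$, the elements $u_{a,D}h$ and $u_{a,D}^*h$ are independent of $D$ once $D$ is large. They define mutually inverse linear operators $U_a$ and $U_a^{-1}$ on $H$, with $U_a(nh)=\beta_a(n)U_a(h)$ for $n\in N$. As $\F$ is free, we obtain a representation $n\delta_g\mapsto nU_g$ of $N\rtimes\F$ on $H$. Its composition with $\phi$ is the left regular representation of $H$, which is faithful. This proves the claim and the first assertion.

In the complex case, all these homomorphisms preserve the involution. Therefore
\[
C^*(N\rtimes\F)=\varinjlim C^*(H_D),\qquad C^*(H_D)=C^*(N)\langle e_{11}^k\sim\beta_a(e^k_{11})\rangle.
\]
Also $\V(C^*(N))=\varinjlim\V(D)=\V(N)$. The second assertion now follows in the same way from the $C^*$-algebraic half of Proposition~\ref{prop:adjoin}.
\end{proof}

We reduce partial actions to global ones by the duality of Cohen and Montgomery \cite{CM}, as in Abadie's construction of enveloping actions \cite{Aba}. Let $\theta$ be a partial action of $\F$ on a totally disconnected locally compact Hausdorff space $\Omega$, and put $R=C_K(\Omega)\rtimes\F$. Let $M_\F$ be the algebra of finitely supported $\F\times\F$ matrices over $K$, with matrix units $e_{g,h}$. Consider the elements
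\[
\sigma(U;g,h)=1_U\delta_{g^{-1}h}\otimes e_{g,h}\in R\otimes M_\F\qquad(U\subseteq\Omega_{g^{-1}h}\text{ compact open}).
\]
They form a set $\B$ that is closed under products and adjoints, and we let $N$ be its linear span.

We view $\sigma(U;g,h)$ as the partial homeomorphism $(\omega,h)\mapsto(\theta_{g^{-1}h}(\omega),g)$ of $\Omega\times\F$ with range $U\times\{g\}$. Products then correspond to compositions. We call $\Omega\times\{g\}$ the \emph{level} $g$. An element of $\B$ that maps a level to itself is the identity on its domain.

\begin{lemma}\label{lem:matricial}
Every finite subset $T$ of $\B$ lies in the span of a finite system of matrix units belonging to $\B$. In particular, $N$ is locally matricial.
\end{lemma}

\begin{proof}
We may assume that $T=T^*$ and $0\notin T$. Let $Y$ be the union of the domains of the elements of $T$, with the equivalence relation generated by $T$. A class meets each level at most once, so it has at most $|T|$ points. Thus distinct equivalent points are joined by a word in $T$ of length at most $|T|$. It follows that the saturation $Y_t$ of the domain of $t\in T$ is compact open.

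For $\emptyset\ne\pi\subseteq T$, put $Y_\pi=\bigcap_{t\in\pi}Y_t\setminus\bigcup_{t\notin\pi}Y_t$. These saturated compact open sets partition $Y$, and we discard the empty ones. Let $J_\pi$ be the set of levels of the domains of the elements of $\pi$. Each class in $Y_\pi$ meets exactly the levels in $J_\pi$. Hence
\[
Y_\pi=\bigsqcup_{g\in J_\pi}U^\pi_g\times\{g\},
\]
and $\theta_{g^{-1}h}$ is defined on $U_h^\pi$ and maps it onto $U_g^\pi$ for $g,h\in J_\pi$. So the elements $\sigma(U_g^\pi;g,h)$ form a system of matrix units. Finally, the domain of $t=\sigma(U;g,h)\in T$ is the union of the sets $U_h^\pi\times\{h\}$ with $t\in\pi$. Therefore $t=\sum_{\pi\ni t}\sigma(U_g^\pi;g,h)$.
\end{proof}

\begin{theorem}\label{thm:partial}
Let a free group $\F$, of any rank, act partially on a totally disconnected locally compact Hausdorff space $\Omega$. Then the canonical maps
\[
\Typ(\Omega,\F)\to\V(C_K(\Omega)\rtimes\F),\qquad\Typ(\Omega,\F)\to\V(C_0(\Omega)\rtimes\F)
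\]
are isomorphisms.
\end{theorem}

\begin{proof}
Keep the notation above. The group $\F$ acts on $N$ by $\beta_t(\sigma(U;g,h))=\sigma(U;tg,th)$. This is conjugation by the permutation matrix $\lambda_t$ of left translation. Hence $n\delta_t\mapsto n(1\otimes\lambda_t)$ is a $*$-homomorphism $N\rtimes\F\to R\otimes M_\F$. It sends $\sigma(U;g,h)\delta_t$ to $1_U\delta_{g^{-1}h}\otimes e_{g,t^{-1}h}$. Since $(g,h,t)\mapsto(g^{-1}h,g,t^{-1}h)$ is a bijection of $\F^3$, it is an isomorphism. For $K=\C$ it induces
\[
C^*(N\rtimes\F)\cong(C_0(\Omega)\rtimes\F)\otimes\mathcal K(\ell^2\F).
\]
Let $P$ be either of the two crossed products in the statement. Lemma~\ref{lem:matricial} and Proposition~\ref{prop:global} give an isomorphism $\V(N)_\F\cong\V(P)$ which sends $[\sigma(U;g,g)]$ to $[1_U]$. The classes $[\sigma(U;g,g)]$ generate $\V(N)$, so the canonical map $\Typ(\Omega,\F)\to\V(P)$ is surjective.

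We now construct a left inverse. Let $D$ be spanned by a system of matrix units in $\B$. Its diagonal units have the form $\sigma(U;g,g)$, and $[U]\in\Typ(\Omega,\F)$ depends only on the block of $D$ in which the unit lies. This defines a homomorphism $\tau_D\colon\V(D)\to\Typ(\Omega,\F)$. Any element $\sigma(W;h,h)$ lying in $D$ commutes with the diagonal units, so it is a sum of some of them. Hence $\tau_D[\sigma(W;h,h)]=[W]$.

It follows that the maps $\tau_D$ are compatible with inclusions. They define $\tau\colon\V(N)\to\Typ(\Omega,\F)$ with $\tau[\sigma(U;g,g)]=[U]$ for all $U$ and $g$. This map is $\F$-invariant, so it induces a homomorphism $\V(P)\to\Typ(\Omega,\F)$ sending $[1_U]$ to $[U]$.
\end{proof}

A compact open set $U$ is \emph{paradoxical} if $2[U]\le[U]$ in the type semigroup. The projection of a paradoxical set is always properly infinite, a fact exploited by R{\o}rdam and Sierakowski \cite{RS}. For free groups we get the converse.

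\begin{corollary}\label{cor:partial}
In the situation of Theorem~\ref{thm:partial}, a nonempty compact open set $U$ is paradoxical if and only if $1_U$ is properly infinite in $C_0(\Omega)\rtimes\F$. Moreover, every finitely generated projective module over the full group algebra $C^*(\F)$ is free.
\end{corollary}

\begin{proof}
The first claim is immediate. For the second, let $\F$ act on a point.
\end{proof}

\begin{remark}
Freeness of the group cannot be dropped. The actions of $\mathbb Z/2$ and $\mathbb Z^2$ on a point have type semigroup $\N$, while their crossed products $\C^2$ and $C(\mathbb T^2)$ have non-free projective modules.
\end{remark}

\section{The monoids of a separated graph}\label{sec:graphs}

We fix an arbitrary separated graph $(E,C)$ and a subset $S\subseteq\Cfin$. We first treat the algebras that are not tame. For $S=C$, the next theorem is the conjecture of Ara and Goodearl.

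\begin{theorem}\label{thm:wild}
The natural map $M(E,C,S)\to\V(C^*(E,C,S))$ is an isomorphism. Equivalently, $\Le_\C(E,C,S)\to C^*(E,C,S)$ induces an isomorphism on $\V$.
\end{theorem}

\begin{proof}
For $X\in C$, let $B_X$ be the universal unital $C^*$-algebra generated by orthogonal projections $p_e$, $e\in X$, whose sum is required to be $1$ if $X\in S$. Thus $B_X=\C^X$ if $X\in S$, and $B_X=c_0(X)^+$ otherwise. For nonempty finite $Z\subseteq X$, put $q_Z=[1-\sum_{e\in Z}p_e]$. Then $\V(B_X)$ is presented by the generators $[1]$, $[p_e]$, $q_Z$ and the relations
\[
[1]=q_Z+\sum_{e\in Z}[p_e],\qquad q_Z=q_{Z'}+\sum_{e\in Z'\setminus Z}[p_e]\quad(Z\subseteq Z'),
\]
together with $q_X=0$ if $X\in S$. This is clear for finite $X$, and the general case follows by taking the colimit over finite subsets.

Let $B_v$ be the unital full free product of the algebras $B_X$ with $X\in C_v$, where $B_v=\C$ if $v$ is a sink. Denote its unit by $v$, and put $B=\bigoplus_{v\in E^0}B_v$. Comparing universal properties, with $p_e$ corresponding to $ee^*$, we get
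\[
C^*(E,C,S)\cong B\langle r(e)\sim p_e:e\in E^1\rangle.
\]
By Theorem~\ref{thm:coproduct}, $\V(B)$ is obtained by combining the above presentations and identifying the unit of $B_X$ with $v$ for $X\in C_v$. By Proposition~\ref{prop:adjoin}, passing to $C^*(E,C,S)$ adds exactly the relations $[p_e]=[r(e)]$. Eliminating the generators $[p_e]$ leaves the presentation \eqref{eq:graph-monoid} of $M(E,C,S)$.
\end{proof}

The algebraic analogue of the following consequence is due to Bergman and Dicks; see also \cite[Proposition~4.4]{AG12}.

\begin{corollary}
Every conical monoid $M$ is isomorphic to $\V(A)$ for some $C^*$-algebra $A$, which can be chosen separable if $M$ is countable.
\end{corollary}

\begin{proof}
Take $E^0=M\setminus\{0\}$. For each pair $a,b\in E^0$, let $C_{a+b}$ contain a set of two edges, one with range $a$ and one with range $b$. The relations of $M(E,C)$ are then the addition table of $M\setminus\{0\}$, so $M(E,C)\cong M$. Take $A=C^*(E,C)$.
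\end{proof}

We turn to the tame algebras. For $X\in\Cfin\cap C_v$, the projection $v-\sum_{e\in X}ee^*$ is the characteristic function of a compact open set $Q_X\subseteq\Eh$. Let $W_S$ be the smallest invariant subset of $\Eh$ containing $Q_X$ for all $X\in S$. It is open, and we put
\[
\Omega_S=\Eh\setminus W_S.
\]
Each compact open subset of $\Eh$ is a finite disjoint union of cylinder sets $\mathcal Z(I\setminus F)$, where $I$ is a finite Munn tree and $F$ is a finite set of forbidden extensions of $I$. As in \cite[Definition~6.14 and Proposition~6.17]{ABD}, we denote the corresponding projections by $\mathbf e(I\setminus F)$.

We can now prove the main theorem. Part (a) is a formal extension of Theorem~\ref{thm:ABD}; the substance lies in (b) and (c).

\begin{theorem}\label{thm:main}
Let $(E,C)$ be a separated graph, let $S\subseteq\Cfin$, and let $K$ be a field.
\begin{enumerate}[\upshape(a)]
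\item We have $\Omega_\emptyset=\Eh$ and $\Omega_{\Cfin}=\Eh_\tight$, and there are canonical isomorphisms
\[
\Le_K^\ab(E,C,S)\cong C_K(\Omega_S)\rtimes\F,\qquad\OO(E,C,S)\cong C_0(\Omega_S)\rtimes\F.
\]
\item The canonical maps are isomorphisms
\[
\V(\Le^\ab_K(E,C,S))\xleftarrow{\ \cong\ }\Typ(\Omega_S,\F)\xrightarrow{\ \cong\ }\V(\OO(E,C,S)).
\]
In particular, $\Le^\ab_\C(E,C,S)\to\OO(E,C,S)$ induces an isomorphism on $\V$.
\item Every projection in a matrix algebra over $\OO(E,C,S)$ is equivalent to a finite direct sum of projections $\mathbf e(I\setminus F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ABD}, $\Le_K^\ab(E,C,S)$ is the quotient of $C_K(\Eh)\rtimes\F$ by the ideal $J$ generated by the elements $1_{Q_X}$ with $X\in S$. If a compact open set $U$ lies in a translate of $Q_X$ by $g$, then $1_U=(1_U\delta_g)1_{Q_X}(1_U\delta_g)^*\in J$. By compactness, $C_K(W_S)\subseteq J$. Hence $J$ is the kernel of the surjective restriction map onto $C_K(\Omega_S)\rtimes\F$. This gives the first isomorphism in (a), and the second follows by taking envelopes. For $S=\Cfin$, Theorem~\ref{thm:ABD} says that $J$ is also the kernel of restriction to $\Eh_\tight$. So $\Omega_{\Cfin}=\Eh_\tight$.

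Part (b) follows from (a) and Theorem~\ref{thm:partial}. For (c), note that every compact open subset of $\Omega_S$ is the intersection of $\Omega_S$ with a compact open subset of $\Eh$. Thus the classes of the sets $\mathcal Z(I\setminus F)\cap\Omega_S$ generate $\Typ(\Omega_S,\F)$, and (b) applies.
\end{proof}

When the partial action is amenable, the theorem also computes the monoid of the reduced algebra $\OO_r(E,C)=C_0(\Eh_\tight)\rtimes_r\F$, which then equals $\OO(E,C)$. We close by showing that the reduced statement is false in general. Related phenomena occur for reduced graph $C^*$-algebras \cite{AG11} and for minimal actions of free groups \cite{BP}.

\begin{example}
Let $E^0=\{v,w_1,w_2\}$ and $C=C_v=\{\{e_1,e_2,e_3\},\{f_1,f_2\}\}$, where $r(e_j)=w_1$ and $r(f_k)=w_2$. Then $M(E,C)=\langle w_1,w_2\mid3w_1=2w_2\rangle$. The homomorphism to $\N$ given by $w_1\mapsto2$ and $w_2\mapsto3$ omits the value $1$, so $w_1\not\le w_2$. For a finite bipartite separated graph, the map $M(E,C)\to\V(\Le^\ab_K(E,C))$ is an order-embedding \cite[Sections~4 and~5]{AE}. By Theorem~\ref{thm:main}, $[w_1]\not\le[w_2]$ in $\Typ(\Eh_\tight,\F)$ and in $\V(\OO(E,C))$.

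We claim that $[w_1]\le[w_2]$ in $\V(\OO_r(E,C))$. Put $a=e_1+e_2+e_3$ and $T=(f_1+f_2)^*a$. Then $T=w_2Tw_1$ and
\[
T^*T=3w_1+H,\qquad\text{where }H=a^*(f_1f_2^*+f_2f_1^*)a.
\]
The reduced norm is computed in the regular representations at the points $\omega\in\Eh_\tight$. Such a representation has an orthonormal basis $(\varepsilon_g)$, indexed by those $g\in\F$ for which $\theta_g(\omega)$ is defined. Vertices act diagonally, and an edge $e$ sends $\varepsilon_g$ to $\varepsilon_{eg}$ or to $0$.

Let $\varepsilon_g$ lie in the range of $w_1$. By (SCK2), $H\varepsilon_g$ is a sum of three basis vectors, one for each $j\in\{1,2,3\}$. The $j$th has index $e_i^{-1}f_kf_l^{-1}e_jg$ for some $i$ and some $k\ne l$. Thus the self-adjoint operator $H$ is the adjacency operator of a $3$-regular graph. After a step that ends with $e_i^{-1}$, the step that starts with $e_i$ leads back. So a non-backtracking walk multiplies $g$ by a reduced word, and the graph is a forest.

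The adjacency operator of the $3$-regular tree has norm $2\sqrt2$ \cite{Kes}. Hence $T^*T\ge(3-2\sqrt2)w_1$ in $\OO_r(E,C)$, and $T\colon w_1\to w_2$ is split. This proves the claim. Consequently, the canonical map $\Typ(\Eh_\tight,\F)\to\V(\OO_r(E,C))$ is not an isomorphism.
\end{example}

\begin{thebibliography}{99}

\bibitem{Aba} F. Abadie, \emph{Enveloping actions and Takai duality for partial actions}, J. Funct. Anal. \textbf{197} (2003), 14--67.

\bibitem{Ara} P. Ara, \emph{An introduction to separated graphs and their type semigroups}, arXiv:2604.18304.

\bibitem{ABCPV} P. Ara, J. Bosa, L. Cantier, E. Pardo and E. Vilalta, \emph{Super adaptable graphs and the realization problem}, arXiv:2609.21420.

\bibitem{ABD} P. Ara, A. Buss and A. Dalla Costa, \emph{Inverse semigroups of separated graphs and associated algebras}, arXiv:2403.05295.

\bibitem{AE} P. Ara and R. Exel, \emph{Dynamical systems associated to separated graphs, graph algebras, and paradoxical decompositions}, Adv. Math. \textbf{252} (2014), 748--804.

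\bibitem{AG11} P. Ara and K. R. Goodearl, \emph{$C^*$-algebras of separated graphs}, J. Funct. Anal. \textbf{261} (2011), 2540--2568.

\bibitem{AG12} P. Ara and K. R. Goodearl, \emph{Leavitt path algebras of separated graphs}, J. Reine Angew. Math. \textbf{669} (2012), 165--224.

\bibitem{AMP} P. Ara, M. A. Moreno and E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

\bibitem{BGM} J. A. Ball, G. Groenewald and T. Malakorn, \emph{Bounded real lemma for structured noncommutative multidimensional linear systems and robust control}, Multidimens. Syst. Signal Process. \textbf{17} (2006), 119--150.

\bibitem{Ber1} G. M. Bergman, \emph{Modules over coproducts of rings}, Trans. Amer. Math. Soc. \textbf{200} (1974), 1--32.

\bibitem{Ber2} G. M. Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. \textbf{200} (1974), 33--88.

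\bibitem{BP} P. Boldrini and A. Prasad, \emph{Topologically free minimal actions without dynamical comparison}, arXiv:2607.01896.

\bibitem{Cha} A. Chatzinikolaou, \emph{On coproducts of operator $\mathcal A$-systems}, arXiv:2208.02687.

\bibitem{CM} M. Cohen and S. Montgomery, \emph{Group-graded rings, smash products, and group actions}, Trans. Amer. Math. Soc. \textbf{282} (1984), 237--258.

\bibitem{Exel} R. Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Math. Surveys Monogr. 224, Amer. Math. Soc., 2017.

\bibitem{FG} P. Fima and E. Germain, \emph{The $KK$-theory of amalgamated free products}, Adv. Math. \textbf{369} (2020).

\bibitem{Fri} T. Fritz, \emph{Operator system structures on the unital direct sum of $C^*$-algebras}, arXiv:1011.1247.

\bibitem{Hig} G. Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem{KL} D. Kerr and H. Li, \emph{On Gromov--Hausdorff convergence for operator metric spaces}, arXiv:math/0411157.

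\bibitem{Kes} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem{RS} M. R{\o}rdam and A. Sierakowski, \emph{Purely infinite $C^*$-algebras arising from crossed products}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 273--293.

\bibitem{RV} M. R{\o}rdam and J. Villadsen, \emph{On the ordered $K_0$-group of universal free product $C^*$-algebras}, $K$-Theory \textbf{15} (1998), 307--322.

\bibitem{Tho} K. Thomsen, \emph{On the $KK$-theory and the $E$-theory of amalgamated free products of $C^*$-algebras}, J. Funct. Anal. \textbf{201} (2003), 30--56.

\bibitem{Ued} Y. Ueda, \emph{Remarks on HNN extensions in operator algebras}, Illinois J. Math. \textbf{52} (2008), 705--725.

\end{thebibliography}

\end{document}
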